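\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathcal Q}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cV{\mathcal V}
\def\Z{\mathcal Z}
\def\cH{\mathscr H}
\def\cL{\mathscr L}
\def\sD{\mathscr D}
\def\sU{\mathscr U}
\def\sB{\mathscr B}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\bW{\mathbb W}
\def\R{\mathbb R}
\let\e\varepsilon
\DeclareMathOperator\Dom{Dom}
\DeclareMathOperator\Ent{Ent}

\begin{document}

\title{On the necessity of detailed balance for gradient structures induced by large deviations, with applications to reaction networks and diffusion}
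\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large deviations of the empirical measure of independent Markovian particles are described by an L-function $\cL$. Mielke, Peletier and Renger showed that $\cL$ induces a generalized gradient system if the particles satisfy detailed balance. They proved the converse when the dissipation potential is symmetric, the driving functional is half the relative entropy, and $\cL$ is twice differentiable. We prove the converse without any of these three assumptions; the driving functional may be an arbitrary real-valued function. The result holds on a Polish space for every process with an invariant probability measure, and for every irreducible process, recurrent or not. Finally, we show that it extends to mass-action reaction networks of deficiency zero, and that it fails at deficiency one.
\end{abstract}

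\section{Introduction}

Many dissipative evolution equations can be written as gradient flows, usually in more than one way. If the equation is the many-particle limit of a stochastic system, then the large deviations of that system can single out one of these structures. This was observed for the diffusion equation in \cite{ADPZ}. Mielke, Peletier and Renger \cite{MPR} turned it into a general theory, in which detailed balance always produces a generalized gradient structure. The present paper is about the opposite direction:
\begin{equation}\label{question}
\parbox{0.8\textwidth}{\emph{Can the large deviations of independent particles induce a generalized gradient structure when detailed balance fails?}}
\end{equation}
We show that they cannot.

\subsection{L-functions and generalized gradient systems}

Consider $n$ independent copies of a Markov process with generator $\Q$. The probability that their empirical measure follows a curve $\rho$ decays like $\exp(-n\int_0^T\cL(\rho_t,\dot\rho_t)\,dt)$, where
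\begin{equation}\label{eq:L}
\cL(\rho,s)=\sup_\xi\,\langle\xi,s\rangle-\cH(\rho,\xi),\qquad \cH(\rho,\xi)=\int e^{-\xi}\,\Q e^\xi\,d\rho .
\end{equation}
In the terminology of \cite{MPR}, the \emph{L-function} $\cL$ induces a \emph{generalized gradient system} if
\begin{equation}\label{eq:GGS}
\cL(\rho,s)=\Psi(\rho,s)+\Psi^*\big(\rho,-D\cS(\rho)\big)+\langle D\cS(\rho),s\rangle
\end{equation}
for some functional $\cS$ and some convex $\Psi(\rho,\cdot)\ge0$ with $\Psi(\rho,0)=0$. By \cite[Th.~2.3]{MPR} this is equivalent to the \emph{integrability condition} $D_s\cL(\rho,0)=D\cS(\rho)$. We write this condition as
\begin{equation}\label{eq:int}
\cL(\rho,s)\ge\cL(\rho,0)+\langle D\cS(\rho),s\rangle ,
\end{equation}
which follows from \eqref{eq:GGS} even when $\cL$ is neither finite nor differentiable. Integration along a curve gives
\begin{equation}\label{eq:weak}
\int_0^T\!\cL(\rho_t,\dot\rho_t)\,dt\ \ge\ \int_0^T\!\cL(\rho_t,0)\,dt+\cS(\rho_T)-\cS(\rho_0).
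\end{equation}
This \emph{weak integrability condition} makes sense for any function $\cS$. The potential $\Psi$ in \eqref{eq:GGS} is even in $s$ precisely when $\cL$ has the \emph{time symmetry}
\begin{equation}\label{eq:sym}
\cL(\rho,s)=\cL(\rho,-s)+2\langle D\cS(\rho),s\rangle .
\end{equation}

\subsection{From generalized gradient systems to detailed balance}

Let $\cE_\pi(\rho)=\int\log\frac{d\rho}{d\pi}\,d\rho$. The main probabilistic result of \cite{MPR}, Theorem~3.3, states that if $\pi$ is an invariant probability measure and $\cL$ is twice differentiable near $(\pi,0)$, then detailed balance is equivalent to \eqref{eq:sym} with $\cS=\frac12\cE_\pi$. This leaves room for gradient systems with another driving functional or a non-symmetric $\Psi$.

Our main result, Theorem~\ref{th:main}, shows that there are none: \emph{condition \eqref{eq:weak}, for any function $\cS$ and in an arbitrarily small neighbourhood of one regular state, implies detailed balance}. A regular state is, roughly, a state at which $D_s\cL(\rho,0)$ exists. Every invariant probability measure is regular, and every irreducible process has a regular state. We assume no smoothness of $\cL$, no Feller property and no spectral gap. For irreducible processes we do not assume an invariant measure either; the proof constructs it.

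The idea is that by \eqref{eq:weak} no closed loop is cheaper than standing still at each of its points. We apply this to small, slow loops and find that $\Q^2$ is symmetric. A second consequence of \eqref{eq:weak} is that the semigroup relaxes, and this allows us to pass from $\Q^2$ to $\Q$.

\subsection{Applications}

For finite-state Markov chains we obtain a sharper statement: if the curl of $D_s\cL(\rho,0)$ vanishes at a single point, then detailed balance holds. We prove this for all mass-action reaction networks of deficiency zero, which include interacting particle systems. We also give a network of deficiency one for which integrability holds without detailed balance. For Brownian particles in a force field, we show that a gradient system is induced exactly when the force is a gradient.

\subsection{Relation with earlier work}

That a gradient system is induced if and only if detailed balance holds is asserted in the discussion section of \cite{MPR}, and again in \cite[Sec.~2.4.1]{LMPR}. The theorem on which both rely is the one quoted above, whose converse part starts from time symmetry with respect to $\frac12\cE_\pi$. Montefusco, Peletier and \"Ottinger \cite[Sec.~IV.C]{MPO} point out that integrability is in general a weaker requirement. The failure of integrability is checked in \cite{MPR} for one three-state chain, and is expected there for diffusions with a general force. We know of no earlier answer to Question~\eqref{question}, even for finite chains.

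The closest converse is due to Dietert \cite{Die}; see also \cite{BM}. If the forward equation of an irreducible finite chain is a Riemannian gradient flow of the relative entropy, then detailed balance holds. If other functionals are allowed, it suffices that the generator be diagonalizable over $\R$. Those structures are not required to be induced by $\cL$. Structures other than gradient systems, designed for processes without detailed balance, are studied in \cite{KLMP,PRS}.

Several of our tools are standard. The cost $\cL(\rho,0)$ is the Donsker--Varadhan functional \cite{DV}, and the tilting in Section~\ref{sec:regular} is a Doob transform. Our loops use the time reversal of the adjoint dynamics, which is the optimal fluctuation in macroscopic fluctuation theory \cite{BDGJL}. Lemma~\ref{lem:rate} is an elementary version, for smooth curves, of the representation theorems in \cite{DG,FK,Kra}.

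\section{L-functions of empirical processes}

\subsection{The L-function and the rate functional}

Let $\Omega$ be a Polish space. We consider a conservative, time-homogeneous Markov process with c\`adl\`ag paths. Its law $\bP_x$ on each finite time interval is Borel in $x$ and satisfies $\bP_x(X_0=x)=1$. We write $\bP_\nu=\int\bP_x\,\nu(dx)$, $P_t$ for the semigroup on bounded Borel functions, and $R=\int_0^\infty e^{-t}P_t\,dt$.

The process satisfies \emph{detailed balance} with respect to a $\sigma$-finite measure $\pi\ne0$ if $\pi(dx)P_t(x,dy)$ is symmetric for all $t$. It is \emph{irreducible} if there is a $\sigma$-finite measure $\psi\neq0$ such that $\psi(A)>0$ implies $R(x,A)>0$ for all $x$.

The generator is $\Q f=\lim_{t\downarrow0}(P_tf-f)/t$, defined on those bounded $f$ for which the limit is uniform. Its domain contains
\[
\sD:=\operatorname{span}\Big\{\int_0^\infty\!\phi(t)P_tg\,dt:\ g\in C_b(\Omega),\ \phi\in C_c^\infty(0,\infty)\Big\},
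\]
a space that contains the constants and is invariant under $P_t$ and $\Q$. The proofs also work if $\Dom\Q$ is replaced by a $P_t$-invariant subspace containing $\sD$. In particular, if $P_t$ preserves continuity, then one may take $\Dom\Q\subset C_b(\Omega)$ as in \cite{MPR}.

We define $\cL$ by \eqref{eq:L}, with the supremum taken over $\xi=\log u$ and
\[
u\in\sU:=\{u\in\Dom\Q:\inf u>0\}.
\]
Here $\rho$ may be any finite non-negative measure and $s$ any finite signed measure. Then $\cL$ takes values in $[0,\infty]$. As a supremum of linear functions of the pair $(\rho,s)$, it is subadditive, positively homogeneous, and lower semicontinuous in total variation.

\begin{remark}\label{rem:approx}
Let $0<a<b$. By letting $\phi$ concentrate at $0$, we see that every continuous $g:\Omega\to[a,b]$ is a pointwise limit of $[a,b]$-valued functions in $\sD$. Hence an inequality that holds on $\sU$, and is stable under pointwise limits of $[a,b]$-valued functions, holds for all $[a,b]$-valued Borel functions.
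\end{remark}

By Sanov's theorem and contraction, the dynamic part of the rate functional of the empirical process is
\[
I_T(\rho):=\inf\big\{\Ent(\bW\,|\,\bP_{\rho_0}):\ X_t\text{ has law }\rho_t\text{ under }\bW\text{ for all }t\in[0,T]\big\},
\]
where $\Ent$ is the relative entropy on path space. We take this formula as a definition. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:rate}
If a curve of probability measures is $C^1$ in total variation, then $I_T(\rho)=\int_0^T\cL(\rho_t,\dot\rho_t)\,dt$.
\end{lemma}

For a probability measure $\mu$, let $L_0^\infty(\mu)$ be the space of bounded functions of mean zero. For $0<\delta\le1$ set
\[
\Z_\delta(\mu):=\{(1+h)\mu:\ h\in L_0^\infty(\mu),\ \|h\|_\infty<\delta\}.
\]
Tangent vectors and derivatives on $\Z_\delta(\mu)$ refer to the Banach space $L^\infty_0(\mu)$.

\begin{definition}
We call $\cL$ \emph{weakly integrable near $\mu$} if there are a $\delta$ and a function $\cS:\Z_\delta(\mu)\to\R$ such that \eqref{eq:weak} holds for all $T>0$ and all $C^1$ curves $\rho:[0,T]\to\Z_\delta(\mu)$.
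\end{definition}

The function $\cS$ need not be bounded or measurable, and curves of infinite cost impose no condition.

\subsection{Regular states}\label{sec:regular}

Formally, $\xi=D_s\cL(\mu,0)$ is the force that holds the particles in the state $\mu$. The next definition expresses this in a way that allows $\xi$ to be unbounded.

\begin{definition}
A probability measure $\mu$ is a \emph{regular state with force $\xi$} if $\xi$ and some $V$ are real-valued Borel functions in $L^1(\mu)$ such that
\begin{enumerate}[(i)]
\item for all $x$ and $t$, $\int_0^t|V(X_r)|\,dr<\infty$ holds $\bP_x$-a.s., and
\[
M_t:=\exp\Big(\xi(X_t)-\xi(X_0)+\int_0^tV(X_r)\,dr\Big)\quad\text{satisfies}\quad\bE_xM_t=1;
\]
\item $\mu$ is invariant for the \emph{tilted process}, whose law on $[0,T]$ is $\tilde\bP_x:=M_T\bP_x$.
\end{enumerate}
\end{definition}

The tilted process is again a Markov process of the type considered above. We mark its objects with a tilde.

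\begin{proposition}\label{prop:regular}
\begin{enumerate}[(i)]
\item Every invariant probability measure is regular, with force $0$.
\item If $\cH(\mu,\cdot)$ attains its minimum at $\log u$ with $u\in\sU$, then $\mu$ is regular with force $\log u$.
\item Every irreducible process has a regular state.
\end{enumerate}
\end{proposition}

By (ii), every state is regular when $D_s\cL(\rho,0)$ always exists as a covector, which is the standing assumption of \cite[Sec.~2]{MPR}.

\begin{proof}
For (i) take $V=0$. For the other two parts, suppose that $u>0$ and $V$ are bounded Borel functions and $\lambda\ne0$ is a finite non-negative measure, such that
\begin{equation}\label{eq:eigen}
P_tu=u-\int_0^tP_r(Vu)\,dr,\qquad \lambda P_t=\lambda-\int_0^t(V\lambda)P_r\,dr .
\end{equation}
The Feynman--Kac semigroup $P^V_tf(x)=\bE_x[e^{\int_0^tV(X_r)dr}f(X_t)]$ satisfies
\[
P_t^V=P_t+\int_0^tP_rVP^V_{t-r}\,dr=P_t+\int_0^tP^V_{t-r}VP_r\,dr .
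\]
Subtracting \eqref{eq:eigen} and applying Gronwall's lemma gives $P_t^Vu=u$ and $\lambda P_t^V=\lambda$. For $\xi=\log u$, the first identity says that $\bE_xM_t=1$. The second says that $u\lambda$ is invariant for $\tilde P_tf=u^{-1}P_t^V(uf)$. Since $u\log u$ is bounded, the normalization of $u\lambda$ is a regular state. It remains to find $u$, $V$ and $\lambda$.

(ii) Put $V=-\Q u/u$ and $\lambda=\mu/u$. The first identity in \eqref{eq:eigen} is clear. Varying $u$ in the direction $f\in\sD$ gives $\langle\Q f+Vf,\lambda\rangle=0$. Replacing $f$ by $P_rf$ and integrating over $r$ gives the second.

(iii) An irreducible Markov kernel $K$ on $\Omega$ has a small set \cite[Th.~5.2.2]{MT}. That is, there are a set $C$ accessible from every point, an $m\ge1$, and a measure $\nu$ with $\nu(C)>0$, such that $K^m(x,\cdot)\ge\nu$ for $x\in C$. We apply this to $K=2\int_0^\infty e^{-2t}P_t\,dt$, each power of which is bounded by a multiple of $R$. After rescaling $\nu$ we have $R(x,\cdot)\ge\nu$ for $x\in C$.

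Thus $u:=R1_C$ satisfies $0<u\le1$, and $u\ge\nu(C)$ on $C$, so that $V:=1_C/u-1$ is bounded. The Markov kernel $1_C(y)R(x,dy)/u(x)$ on $C$ dominates $1_C\nu$. By Doeblin's theorem it has an invariant probability measure $\kappa$. Then $\lambda:=(\kappa/u)R$ satisfies $1_C\lambda=\kappa$, and so
\[
u=R\big((V+1)u\big),\qquad\lambda=\big((V+1)\lambda\big)R .
\]
Now \eqref{eq:eigen} follows from $P_tR-R=\int_0^tP_r(R-1)\,dr$.
\end{proof}

Tilting preserves both of the properties that we wish to compare.

\begin{lemma}\label{lem:tilt}
Let $\mu$ be a regular state with force $\xi$.
\begin{enumerate}[(i)]
\item A function $\cS$ satisfies \eqref{eq:weak} on $\Z_\delta(\mu)$ for $\cL$ if and only if $\cS-\langle\xi,\cdot\rangle$ does so for $\tilde\cL$.
\item The process satisfies detailed balance with respect to $\pi$ if and only if the tilted process does so with respect to $e^{2\xi}\pi$.
\end{enumerate}
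\end{lemma}

\begin{proof}
(i) If the marginals of $\bW$ are bounded by $2\mu$, then $\log M_T\in L^1(\bW)$ and $\Ent(\bW|\bP_{\rho_0})=\Ent(\bW|\tilde\bP_{\rho_0})+\int\log M_T\,d\bW$. Therefore
\[
I_T(\rho)=\tilde I_T(\rho)+\langle\xi,\rho_T-\rho_0\rangle+\int_0^T\langle V,\rho_t\rangle\,dt .
\]
For constant curves, Lemma~\ref{lem:rate} turns this into $\cL(\rho,0)=\tilde\cL(\rho,0)+\langle V,\rho\rangle$. When both identities are inserted in \eqref{eq:weak}, the terms with $V$ cancel.

(ii) On $[0,T]$ we have
\[
\tilde\bP_{e^{2\xi}\pi}=\exp\Big(\xi(X_0)+\xi(X_T)+\int_0^TV(X_r)\,dr\Big)\bP_\pi .
\]
If either process satisfies detailed balance, then its path measure is stationary. Hence neither measure charges a jump at a fixed time, and the density above is almost everywhere invariant under time reversal. The claim follows because detailed balance is equivalent to invariance of the path measure under time reversal for every $T$.
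\end{proof}

\section{From generalized gradient flows to detailed balance}

In Sections~\ref{sec:still} and~\ref{sec:loops}, $\pi$ is an invariant probability measure. We identify measures with their densities and write $(\cdot,\cdot)$ for the inner product of $L^2=L^2(\pi)$. Since $C_b(\Omega)$ is dense, $P_t$ is a strongly continuous contraction semigroup on $L^2$. The same then holds for its adjoint $P_t^*$, whose $L^2$-generator we call $\Q^*$. Both semigroups preserve positivity, constants and means.

\subsection{The cost of standing still}\label{sec:still}

We begin with two velocities whose cost is easy to bound.

\begin{lemma}\label{lem:two}
If $0\le v\in\Dom\Q^*$ and $z\in\sU$, then
\[
\cL(v,\Q^*v)=0\qquad\text{and}\qquad\cL(z,-\Q z)\le-(\log z,\Q z).
\]
\end{lemma}

\begin{proof}
Let $u\in\sU$. Jensen's inequality, for the logarithm and for the convex function $(a,b)\mapsto a\log(a/b)$, gives
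\[
(\log u,P_t^*v)\le(\log P_tu,v),\qquad\Big(P_tz,\log\frac{P_tz}{P_tu}\Big)\le\Big(z,\log\frac zu\Big).
\]
Both are equalities at $t=0$. Differentiating there, and using $(\Q z,1)=0$, we find
\[
(\log u,\Q^*v)-\Big(\frac{\Q u}u,v\Big)\le0,\qquad(\log u,-\Q z)-\Big(\frac{\Q u}u,z\Big)\le-(\log z,\Q z).
\]
Now take the supremum over $u$.
\end{proof}

Let $G:=R^3$. For $g\in L_0^\infty$ with $\|g\|_\infty\le1$, define
\[
\cJ(g):=\cL(1+G^*g,0).
\]
This function is convex and non-negative, and $\cJ(0)=0$. The next lemma takes the place of all smoothness and mixing assumptions.

\begin{lemma}\label{lem:still}
Assume that $\cL$ is weakly integrable near $\pi$.
\begin{enumerate}[(i)]
\item There is an $\eta\in(0,1)$ such that $\cJ\le2$ on $\sB:=\{g\in L_0^\infty:\|g\|_\infty\le\eta\}$.
\item As $t\to\infty$, $P_t\Q f\to0$ in $L^2$ for $f\in\sD$, and $P_t^*\Q^*f\to0$ in $L^2$ for $f\in\Dom\Q^*$.
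\item If $g_n$ is bounded in $L_0^\infty$, $g_n\to0$ in $L^2$, and $\theta_n\downarrow0$, then $\cJ(\theta_ng_n)/\theta_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\in L^\infty_0$ with $\|g\|_\infty<\delta$. The curve $t\mapsto1+P_t^*(R^*)^2g$ lies in $\Z_\delta(\pi)$. It is $C^1$, since its derivative $P_t^*R^*(R^*-1)g$ is Lipschitz in $L^\infty$. By Lemma~\ref{lem:two} its cost is zero, and so \eqref{eq:weak} gives
\[
J(g):=\int_0^1\cL\big(1+P_t^*(R^*)^2g,0\big)\,dt<\infty .
\]
The function $J$ is convex, and it is lower semicontinuous by Fatou's lemma. As it is finite on an open ball of a Banach space, it is continuous there, by Baire's theorem. Since $J(0)=0$, we can choose $\eta<\delta$ such that $J\le1$ on $\sB$. By convexity,
\[
\cJ(g)\le\int_0^\infty e^{-t}\cL\big(1+P_t^*(R^*)^2g,0\big)\,dt\le\sum_{n\ge0}e^{-n}J(P_n^*g)<2\qquad\text{for }g\in\sB.
\]

(ii) By (i) and Lemma~\ref{lem:rate}, for each $g\in\sB$ there is a path measure $F_g\bP_\pi$ on $[0,1]$, all of whose marginals equal $1+G^*g$, such that
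\begin{equation}\label{eq:F}
\bE_\pi[F_g\log F_g]\le2+\log2 .
\end{equation}
In particular, the family $(F_g)_{g\in\sB}$ is uniformly integrable.

Fix $f\in L^\infty$ and $\tau\in(0,1]$. We treat two cases together:
\begin{align*}
f_t&=P_tf, & N_t&=f_t(X_\tau)-f_{t+\tau}(X_0);\\
f_t&=P_t^*f, & N_t&=f_t(X_0)-f_{t+\tau}(X_\tau).
\end{align*}
In both cases $N_t$ is uniformly bounded, and $\bE_\pi N_t^2=\|f_t\|_2^2-\|f_{t+\tau}\|_2^2$. This tends to zero because $\|f_t\|_2$ is non-increasing. Uniform integrability gives
\[
\sup_{g\in\sB}|(f_t-f_{t+\tau},G^*g)|=\sup_{g\in\sB}|\bE_\pi[F_gN_t]|\longrightarrow0 .
\]
In the first case, let $g$ be a fixed small multiple of $G(f_t-f_{t+\tau})$. This gives $P_t(1-P_\tau)Gf\to0$ in $L^2$. In the second case, take $f=G^*f'$ with $f'\in L^\infty$, and let $g$ be a fixed small multiple of $P_t^*(1-P_\tau^*)f'$. This gives $P_t^*(1-P_\tau^*)G^*f'\to0$.

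The vectors $f$ with $P_tf\to0$ form a closed subspace of $L^2$. Since $GL^\infty$ is dense, this subspace contains $(1-P_\tau)L^2$, and hence $\Q\sD$. The same argument applies to $P_t^*$.

(iii) First fix $g\in\sB$. For $\theta\in(0,1]$, the measure $(1+\theta(F_g-1))\bP_\pi$ has marginals $1+\theta G^*g$. With $\varphi(r)=(1+r)\log(1+r)-r$, Lemma~\ref{lem:rate} gives
\begin{equation}\label{eq:gateaux}
\frac{\cJ(\theta g)}\theta\le\bE_\pi\frac{\varphi(\theta(F_g-1))}{\theta}\longrightarrow0\qquad\text{as }\theta\downarrow0 .
\end{equation}
The limit follows from dominated convergence, by \eqref{eq:F} and $0\le\varphi(\theta r)/\theta\le\varphi(r)$.

After rescaling we may assume that $g_n\in\sB$. By definition, $\cJ(g)$ is the supremum of $(W,1+g)$ over the functions $W=-G(\Q u/u)$ with $u\in\sU$. Choose such functions $W_n$ with
\[
(W_n,1+\theta_ng_n)\ge\cJ(\theta_ng_n)-\theta_n^2 .
\]
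Put $a_n=-(W_n,1)$. Then $a_n\ge0$, and $(W_n,g)\le\cJ(g)+a_n$ for all $g\in\sB$. Hence
\[
a_n\le\theta_n(W_n,g_n)+\theta_n^2\le\theta_n(2+a_n)+\theta_n^2 ,
\]
so that $a_n\to0$. It follows that $\limsup_n(W_n,g)\le\cJ(\theta g)/\theta$ for every $g\in\sB$ and $\theta\in(0,1]$. By \eqref{eq:gateaux}, applied to $\pm g$, the sequence $W_n$ converges weakly to zero in $L^1$. By the Dunford--Pettis theorem it is uniformly integrable, and therefore $(W_n,g_n)\to0$. This proves the claim, since $\cJ(\theta_ng_n)/\theta_n\le(W_n,g_n)+\theta_n$.
\end{proof}

\subsection{The cost of closed loops}\label{sec:loops}

\begin{lemma}\label{lem:square}
If $\cL$ is weakly integrable near $\pi$, then $(\Q^2f_1,f_2)=(f_1,\Q^2f_2)$ for all $f_1,f_2\in\sD$.
\end{lemma}

\begin{proof}
Adding constants changes neither side, so we assume that $f_1$ and $f_2$ have mean zero. Take $k^0\in C_c^\infty((0,T);\operatorname{span}\{f_1,f_2\})$, extended by zero to $\R$, and let $k=\ddot k^0$. With $\Lambda:=\partial_t+\Q$, define
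\[
p:=-\Lambda k,\qquad w^0_t:=\int_0^\infty P_r^*(\Lambda^2k^0)_{t-r}\,dr,\qquad w:=\ddot w^0,\qquad h:=p+w .
\]
These are smooth curves in $L_0^\infty$ that vanish at $t=0$. They are bounded on $[0,\infty)$, and so is each of their derivatives. The curve $w^0$ and its derivatives take values in $\Dom\Q^*$, and by Duhamel's formula
\begin{equation}\label{eq:wh}
\dot w=\Q^*w+\Lambda^2k,\qquad\dot h=\Q^*w-\Q p .
\end{equation}

\emph{Step 1: Closing the curve.} We claim that for all small $\e>0$,
\begin{equation}\label{eq:loop}
\int_0^T\cL(1+\e h_t,0)\,dt\le\int_0^T\cL(1+\e h_t,\e\dot h_t)\,dt .
\end{equation}
For $t\ge T$ we have $h=w$, and $\partial_t$ acts as $\Q^*$ on $w^0$ and its derivatives. For such $t$, put $c_t=\dot w_t^0$ and $g_t=(1-\partial_t)^3c_t$. Then $w_t=\Q^*c_t$ and $c_t=G^*g_t$. Moreover $g_t=P^*_{t-T}g_T$, with $g_T$ in the range of $\Q^*$. By Lemma~\ref{lem:still}(ii), $g_t\to0$ in $L^2$.

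Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $[0,1]$ and $\chi(2)=0$. For $N\ge\max\{T,1\}$, consider
\[
\rho_t:=1+\e\chi(t/N)h_t,\qquad 0\le t\le2N .
\]
For $\e$ small, independently of $N$, this is a closed curve in $\Z_\delta(\pi)$. Its cost on $[T,N]$ is zero by Lemma~\ref{lem:two}. On $[N,2N]$, set
\[
\theta_t:=-2\e\chi'(t/N)/N,\qquad v_t:=\tfrac12+\e\chi(t/N)w_t-\tfrac12\theta_tc_t .
\]
For small $\e$ we have $0\le\theta_t\le1/N$ and $v_t\ge0$. As pairs of a state and a velocity,
\[
[\rho_t,\dot\rho_t]=\tfrac12[1+\theta_tc_t,0]+[v_t,\Q^*v_t].
\]
Subadditivity, Lemma~\ref{lem:two} and Lemma~\ref{lem:still}(iii) now give
\[
\int_N^{2N}\cL(\rho_t,\dot\rho_t)\,dt\le\frac N2\sup_{t\ge N}\cJ(g_t/N)\longrightarrow0\qquad\text{as }N\to\infty.
\]
We apply \eqref{eq:weak} to $\rho$. The terms with $\cS$ cancel, and we discard the non-negative terms $\cL(\rho_t,0)$ with $t>T$. Letting $N\to\infty$ yields \eqref{eq:loop}.

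\emph{Step 2: Expansion in $\e$.} Let $C=\sup_t\|w_t\|_\infty$, and put $z=1-C\e+\e p$ and $v=\e(C+w)\ge0$. By \eqref{eq:wh},
\[
[1+\e h,\e\dot h]=[z,-\Q z]+[v,\Q^*v].
\]
Lemma~\ref{lem:two} and $(1,\Q p)=0$ therefore give, uniformly in $t$,
\[
\cL(1+\e h,\e\dot h)\le-\e(\log z,\Q p)=-\e^2(\Q p,p)+O(\e^3).
\]
On the other hand, the choice $u=1+\e p$ in the definition of $\cL$ gives
\[
\cL(1+\e h,0)\ge-\e\Big(\Q p,1+\frac{\e w}{1+\e p}\Big)=-\e^2(\Q p,w)+O(\e^3).
\]
By \eqref{eq:loop} we conclude that $\int_0^T(\Q p,w-p)\,dt\ge0$.

We eliminate $w$ by integrating by parts and using \eqref{eq:wh}:
\[
\int_0^T(\Q p,w)\,dt=-\int_0^T(\Lambda\Q k,w)\,dt=\int_0^T(\Q k,\dot w-\Q^*w)\,dt=\int_0^T(\Q k,\Lambda^2k)\,dt .
\]
Hence
\begin{align}
0&\le\int_0^T\Big[(\Q k,\ddot k+2\Q\dot k+\Q^2k)-(\Q\dot k+\Q^2k,\dot k+\Q k)\Big]dt\notag\\
&=-\int_0^T(\Q^2k,\dot k)\,dt-2\int_0^T(\Q\dot k,\dot k)\,dt .\label{eq:k}
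\end{align}
Here we used $\int(\Q k,\Q\dot k)\,dt=0$ and $\int(\Q k,\ddot k)\,dt=-\int(\Q\dot k,\dot k)\,dt$.

\emph{Step 3: Slowing down.} Inequality \eqref{eq:k} also holds for $t\mapsto k_{t/\lambda}$ on $[0,\lambda T]$. This substitution leaves the first integral unchanged and divides the second by $\lambda$. Letting $\lambda\to\infty$ gives $\int(\Q^2k,\dot k)\,dt\le0$. Replacing $k_t$ by $k_{T-t}$ changes the sign of this integral, so it vanishes. Finally, take $k=bf_1+\dot bf_2$, where $b\ne0$ is the second derivative of a function in $C_c^\infty(0,T)$. Then
\[
0=\int_0^T(\Q^2k,\dot k)\,dt=\big[(\Q^2f_2,f_1)-(\Q^2f_1,f_2)\big]\int_0^T\dot b^2\,dt .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:DB}
If $\pi$ is an invariant probability measure and $\cL$ is weakly integrable near $\pi$, then detailed balance holds with respect to $\pi$.
\end{proposition}

\begin{proof}
For $f,g\in\sD$, let $\gamma(t)=(\Q P_tf,P_tg)-(P_tf,\Q P_tg)$. By Lemma~\ref{lem:square},
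\[
\gamma'(t)=(\Q^2P_tf,P_tg)-(P_tf,\Q^2P_tg)=0 .
\]
By Lemma~\ref{lem:still}(ii), $\gamma(t)\to0$ as $t\to\infty$. Hence $\gamma(0)=0$, so $\Q$ is symmetric on $\sD$. It follows that $r\mapsto(P_{t-r}f,P_rg)$ is constant, and thus $(P_tf,g)=(f,P_tg)$. Since $\sD$ is dense in $L^2$, this is detailed balance.
\end{proof}

\subsection{The main result}

We now drop the assumption that an invariant probability measure exists.

\begin{theorem}\label{th:main}
Let $\mu$ be a regular state with force $\xi$, and put $\pi:=e^{-2\xi}\mu$. (For instance, $\mu=\pi$ may be any invariant probability measure.) Then the following statements are equivalent:
\begin{enumerate}[(i)]
\item the integrability condition \eqref{eq:int} holds on some $\Z_\delta(\mu)$, for some Fr\'echet differentiable $\cS$;
\item $\cL$ is weakly integrable near $\mu$;
\item the process satisfies detailed balance with respect to $\pi$;
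\item the time symmetry \eqref{eq:sym} holds with $\cS=\frac12\cE_\pi$, in the sense that
\[
\cL(\rho,s)=\cL(\rho,-s)+\langle\log h,s\rangle
\]
for every probability measure $\rho=h\pi$ with $h>0$ and $\log h\in L^1(\rho)$, and every $s$ of total mass zero with bounded density with respect to $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(i)$\Rightarrow$(ii).} Take a $C^1$ curve of finite cost. The function $t\mapsto\cS(\rho_t)$ is everywhere differentiable, and its derivative is bounded above by the integrable function $\cL(\rho_t,\dot\rho_t)-\min\{\cL(\rho_t,0),n\}$. Its increment is therefore at most the integral of this function. Letting $n\to\infty$ gives \eqref{eq:weak}.

\emph{(ii)$\Rightarrow$(iii).} By Lemma~\ref{lem:tilt}(i) and Proposition~\ref{prop:DB}, the tilted process satisfies detailed balance with respect to $\mu$. Now apply Lemma~\ref{lem:tilt}(ii).

\emph{(iii)$\Rightarrow$(iv).} This is the direction established in \cite{MPR}; we give a proof under the present assumptions. Let $|s|\le C\rho$ and $\ell:=\cL(\rho,s)$. Since $s$ can be replaced by $-s$, it suffices to show that
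\begin{equation}\label{eq:half}
\cL(\rho,-s)+\langle\log h,s\rangle\le\ell ,
\end{equation}
and we may assume that $\ell<\infty$. For a positive function $v$, let
\[
\alpha(r)=-\langle\log(P_rv/v),\rho\rangle,\qquad\beta(r)=\langle|P_rv/v-1|,\rho\rangle .
\]
If $v\in\sU$, we insert $P_rv$ in the definition of $\ell$ and integrate over $r$. This gives
\[
\alpha(\tau)+\int_0^\tau\langle\log P_rv,s\rangle\,dr\le\tau\ell .
\]
By Remark~\ref{rem:approx}, the same holds for all Borel $v$ with bounded logarithm. Since $|\log y|\le-\log y+2|y-1|$, we deduce
\[
\alpha(\tau)\le\int_0^\tau\big[\ell-\langle\log v,s\rangle+2C\beta(r)+C\alpha(r)\big]\,dr .
\]
Gronwall's lemma and $1-y\le-\log y$ then yield
\begin{equation}\label{eq:gronwall}
\Big\langle1-\frac{P_\tau v}v,\rho\Big\rangle\le\int_0^\tau e^{C(\tau-r)}\big[\ell-\langle\log v,s\rangle+2C\beta(r)\big]\,dr .
\end{equation}

Now let $u\in\sU$ and $v=h/u$. Detailed balance gives
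\begin{equation}\label{eq:swap}
\langle P_rv/v,\rho\rangle=\int uP_rv\,d\pi=\int vP_ru\,d\pi=\langle P_ru/u,\rho\rangle .
\end{equation}
The truncations $v_n$ of $v$ to $[1/n,n]$ satisfy $P_rv_n/v_n\le1+P_rv/v$ and $|\log v_n|\le|\log v|$. By dominated convergence, \eqref{eq:gronwall} holds for this $v$ as well.

As $r\to0$, the ratio $v(X_r)/v(X_0)$ tends to $1$ in $\tilde\bP_\mu$-probability, by Lusin's theorem, stationarity and right-continuity. The same holds under $\bP_\rho$, since $\bP_\rho\ll\tilde\bP_\mu$ on $[0,1]$. By \eqref{eq:swap} the $\bP_\rho$-expectation of the ratio tends to $1$, so Scheff\'e's lemma gives $\beta(r)\to0$. We divide \eqref{eq:gronwall} by $\tau$, use \eqref{eq:swap}, and let $\tau\to0$:
\[
-\cH(\rho,\log u)\le\ell-\langle\log h,s\rangle+\langle\log u,s\rangle .
\]
As $u$ was arbitrary, this proves \eqref{eq:half}.

\emph{(iv)$\Rightarrow$(i).} The functional $\cE_\pi=\cE_\mu+2\langle\xi,\cdot\rangle$ is Fr\'echet differentiable on $\Z_1(\mu)$, with derivative $\log h$. By convexity,
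\[
\cL(\rho,0)\le\tfrac12\cL(\rho,s)+\tfrac12\cL(\rho,-s)=\cL(\rho,s)-\tfrac12\langle\log h,s\rangle .\qedhere
\]
\end{proof}

\subsection{Consequences}

\subsubsection{Irreducible processes}

For irreducible processes the choice of the regular state does not matter.

\begin{corollary}\label{cor:irr}
For an irreducible process the following are equivalent:
\begin{enumerate}[(i)]
\item $\cL$ is weakly integrable near some regular state;
\item the integrability condition \eqref{eq:int} holds near every regular state;
\item detailed balance holds with respect to some $\sigma$-finite measure.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:regular}(iii) and Theorem~\ref{th:main} give (ii)$\Rightarrow$(i)$\Rightarrow$(iii). Assume detailed balance with respect to $\pi'$, and let $\mu$ be regular with force $\xi$. The kernel $\tilde R$ is irreducible, because $M_t>0$. It leaves $\mu$ invariant, and by Lemma~\ref{lem:tilt}(ii) also $e^{2\xi}\pi'$. If an irreducible kernel has an invariant probability measure, then every $\sigma$-finite invariant measure is a multiple of it \cite[Prop.~10.1.1 and Th.~10.0.1]{MT}. Hence $\pi'$ is a multiple of $e^{-2\xi}\mu$, and Theorem~\ref{th:main} gives (ii).
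\end{proof}

\subsubsection{The driving functional}

For differentiable $\cL$, the driving functional is unique by \cite[Th.~2.3]{MPR}. The following version needs no differentiability. Its ergodicity assumption holds for all irreducible processes, by the uniqueness result just quoted.

\begin{proposition}\label{prop:unique}
In the setting of Theorem~\ref{th:main}, let $\mu$ be ergodic for the tilted process. If $\cS$ satisfies \eqref{eq:weak} on $\Z_\delta(\mu)$ and is continuous in total variation, then $\cS-\frac12\cE_\pi$ is constant on $\Z_\delta(\mu)$.
\end{proposition}

\begin{proof}
The function $\langle\xi,\cdot\rangle$ is continuous in total variation on $\Z_\delta(\mu)$. By Lemma~\ref{lem:tilt} we may therefore assume that $\xi=0$ and $\mu=\pi$. Detailed balance holds by Theorem~\ref{th:main}, so that
\[
a_\tau(f,g):=\frac1\tau(f,g-P_\tau g)=\frac1{2\tau}\bE_\pi\big[(f(X_\tau)-f(X_0))(g(X_\tau)-g(X_0))\big].
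\]
Let $f\in\sD$, and let $h\in\sD$ be a probability density with $h\ge m>0$ a.e. For $u\in\sU$ and $\zeta=\log u-\frac12\log h$, we have
\begin{align*}
\frac1\tau\Big(\frac{P_\tau u}u-1,h\Big)+a_\tau(\sqrt h,\sqrt h)
&=\frac1\tau\bE_\pi\Big[\sqrt{h(X_0)h(X_\tau)}\,\big(\cosh(\zeta(X_\tau)-\zeta(X_0))-1\big)\Big]\\
&\ge m\,a_\tau(\zeta,\zeta)\ge-a_\tau(\zeta,f)-\frac{a_\tau(f,f)}{4m}.
\end{align*}
With $d(h):=\liminf_{\tau\to0}a_\tau(\sqrt h,\sqrt h)\le|(h,\Q h)|/(4m)$, it follows that
\begin{equation}\label{eq:upper}
\cL(h,\Q f)\le d(h)+\tfrac12(\log h,\Q f)+\frac{|(f,\Q f)|}{4m}.
\end{equation}
The case $f=0$, together with \eqref{eq:gronwall} for $s=0$, $C=0$ and $v=\sqrt h$, shows that $\cL(h,0)=d(h)$.

Suppose that $h$ and $h+\Q f$ lie in $\Z_\delta(\pi)$, and traverse the segment between them in time $N$, in either direction. By \eqref{eq:weak} and \eqref{eq:upper}, the values of $\cS-\frac12\cE_\pi$ at the two ends differ by $O(1/N)$. Hence they are equal.

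Every $e\in L_0^\infty$ is an $L^1$-limit of functions $\Q f$ with $f\in\sD$ and $\|\Q f\|_\infty\le2\|e\|_\infty$. Indeed, approximate $e$ by $g\in\sD$ with $\|g\|_\infty\le\|e\|_\infty$, and take $f=-\int_0^n(1-t/n)P_tg\,dt$. Then $\Q f=g-\frac1n\int_0^nP_tg\,dt$, which tends to $g-(g,1)$ by ergodicity. Similarly, every $h\in\Z_\delta(\pi)$ is an $L^1$-limit of densities $h_n\in\sD$ with $\limsup\|h_n-1\|_\infty\le\|h-1\|_\infty$. By continuity, $\cS-\frac12\cE_\pi$ has the same value at $h$ and $h+e$ whenever $\|h-1\|_\infty+2\|e\|_\infty<\delta$. It is thus locally constant on the convex set $\Z_\delta(\pi)$.
\end{proof}

\section{Applications}

In finite dimensions the argument with loops can be replaced by a computation of the curl. This gives a pointwise result, and it extends to a class of interacting particles. We then return to independent particles, with an example that need not have an invariant probability measure.

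\subsection{Finite-state Markov chains and reaction networks}

\paragraph{Particle system and large deviations.}
Consider $J$ species, distinct complexes $y_1,\dots,y_n\in\mathbb N_0^J$, and reactions $y_a\to y_b$ with rate constants $\kappa_{ab}\ge0$ for $a\ne b$. Under mass-action kinetics, the large deviations of the concentration $c$ are governed by (see \cite{ADE,MPPR})
\[
\cH(c,\xi)=\sum_{a,b}\kappa_{ab}\,c^{y_a}\big(e^{\xi\cdot(y_b-y_a)}-1\big).
\]
Let $Y$ be the matrix with columns $y_a$, and put
\[
E:=\operatorname{span}\{e_b-e_a:\kappa_{ab}>0\}\subset\R^n,\qquad\Gamma:=YE .
\]
The state space is $\Z=(c_0+\Gamma)\cap(0,\infty)^J$ for some positive $c_0$, and its tangent and cotangent spaces are identified with $\Gamma$. The \emph{deficiency} of the network is $\dim E-\dim\Gamma$ \cite{Fei}; it is zero when $Y$ is injective on $E$. Independent Markov chains correspond to $Y=I$ and have deficiency zero.

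\paragraph{Towards detailed balance.}
The Hessian of $\cH(c,\cdot)$ is positive definite on $\Gamma$. If a minimizer $\cV(c)=D_s\cL(c,0)\in\Gamma$ exists at some $c$, then by the implicit function theorem $\cV$ is defined and smooth near $c$.

\begin{theorem}\label{th:CRN}
For a network of deficiency zero, the following are equivalent:
\begin{enumerate}[(i)]
\item there is a $\pi\in(0,\infty)^J$ with $\kappa_{ab}\pi^{y_a}=\kappa_{ba}\pi^{y_b}$ for all $a,b$;
\item $\cV$ exists on $\Z$ and is the derivative of a function;
\item there is one $c\in\Z$ at which $\cV(c)$ exists and $D\cV(c)$ is symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $j_{ab}=\kappa_{ab}c^{y_a}e^{\cV\cdot(y_b-y_a)}$. The minimizer is characterized by
\begin{equation}\label{eq:flux}
\sum_{a,b}j_{ab}(y_b-y_a)=0 .
\end{equation}
Under (i), the orthogonal projection of $\frac12\log(c/\pi)$ onto $\Gamma$ makes $j$ symmetric. This gives (ii), as is known from \cite{MPPR}. Clearly (ii) implies (iii).

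Assume (iii). Since $Y$ is injective on $E$, \eqref{eq:flux} gives $\sum j_{ab}(e_b-e_a)=0$. Hence the matrix $A:=\sum j_{ab}(e_a-e_b)e_a^T$ satisfies
\[
A+A^T=\sum_{a,b}j_{ab}(e_a-e_b)(e_a-e_b)^T .
\]
Both $A$ and $A^T$ thus have range in $E$, so $B:=YAY^T$ maps into $\Gamma$ and vanishes on $\Gamma^\perp$. On $\Gamma$ we write $B=S+K$, with $S$ symmetric positive definite and $K$ antisymmetric. Let $M$ be the compression of $\operatorname{diag}(1/c_i)$ to $\Gamma$, which is also positive definite.

Differentiating \eqref{eq:flux} with respect to $c$ gives $2S\,D\cV=BM$, and therefore
\[
D\cV-D\cV^T=\tfrac12\big(S^{-1}KM+MKS^{-1}\big).
\]
The Hilbert--Schmidt product of the right-hand side with $K$ equals $\|S^{-1/2}KM^{1/2}\|_{\mathrm{HS}}^2$. Hence (iii) forces $K=0$, that is, $YNY^T=0$ for $N=A-A^T$. Injectivity on $E$ gives $NY^T=0$. By transposition $YN=0$, and by injectivity again $N=0$. Thus $j_{ab}=j_{ba}$, which is (i) with $\pi_i=c_ie^{-2\cV_i(c)}$.
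\end{proof}

The assumption on the deficiency cannot be relaxed.

\begin{example}[a gradient system without detailed balance]\label{ex:one}
Take three species and the three reactions
\[
2\mathsf A_i+\mathsf A_{i-1}\longrightarrow\mathsf A_1+\mathsf A_2+\mathsf A_3,\qquad i\in\mathbb Z/3\mathbb Z,
\]
with rate constants one. Here $\dim E=3$ and $\dim\Gamma=2$, so the deficiency is one. No reaction can be reversed, and detailed balance fails. We have $\cH(c,\xi)=\sum_ic_i^2c_{i-1}(e^{\xi_{i+1}-\xi_i}-1)$, and for $\cS(c)=\sum_ic_i\log c_i$ we find
\[
\Psi^*(c,\xi):=\cH(c,D\cS(c)+\xi)-\cH(c,D\cS(c))=c_1c_2c_3\sum_i\big(e^{\xi_{i+1}-\xi_i}-1\big).
\]
This is non-negative by the inequality of arithmetic and geometric means. Hence $D\cS(c)$ minimizes $\cH(c,\cdot)$, and $\cL$ induces a generalized gradient system. Its dissipation potential is not symmetric.
\end{example}

\subsection{Diffusion with drift}

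\paragraph{Particle system and large deviations.}
Consider the diffusion on $\R^d$ with generator $\Delta-F\cdot\nabla$, where $F$ is smooth and the process does not explode. Its L-function is that of Dawson and G\"artner \cite{DG}. The transition density $p_t(x,y)$ is smooth and positive, so the process is irreducible. It may be transient.

\paragraph{Towards detailed balance.}
Suppose that $\cL$ is weakly integrable near a regular state. By Corollary~\ref{cor:irr}, detailed balance holds with respect to some $\sigma$-finite $\pi$. Then $\pi=\pi P_1$ has a density $\varpi$, and $\varpi(x)p_1(x,y)=\varpi(y)p_1(y,x)$ almost everywhere. Fixing a suitable $y$ shows that $\varpi$ has a smooth positive version. Symmetry of the generator on $C_c^\infty(\R^d)$ in $L^2(\pi)$ then gives $F=-\nabla\log\varpi$.

Conversely, if $F=\nabla U$, then it is classical that detailed balance holds with respect to $e^{-U}dx$. Thus \emph{the integrability condition holds if and only if $F$ is a gradient}. This confirms the expectation expressed in \cite[Sec.~4.2]{MPR}.

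\section{Conclusion and discussion}

For independent particles the answer to Question~\eqref{question} is negative. Weak integrability, integrability, time symmetry and detailed balance are all equivalent (Theorem~\ref{th:main}). The symmetry of the dissipation potential and the form $\frac12\cE_\pi$ of the driving functional, which were hypotheses of the converse in \cite{MPR}, are now conclusions. We end with three remarks on the scope of these results.

\medskip
\textit{The role of regular states.} The base state in Theorem~\ref{th:main} cannot be arbitrary. Take a three-state chain with positive rates and without detailed balance, and let $\mu$ be supported on two of the states. On $\Z_\delta(\mu)$, the function $\cL$ differs from the L-function of a two-state chain by a term independent of $s$, and so it is integrable. Our results say nothing about processes without any regular state. By Proposition~\ref{prop:regular}, such a process is reducible and has no invariant probability measure.

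\medskip
\textit{Loops alone do not suffice.} The proof of Proposition~\ref{prop:DB} uses \eqref{eq:weak} in two ways: for closed curves, and to show that $\int_0^1\cL(\rho_t,0)\,dt$ is finite along solutions. The second use is essential. For a non-trivial mixing deterministic flow, the only closed curve of finite cost in $\Z_\delta(\pi)$ is the constant one at $\pi$, and yet detailed balance fails.

\medskip
\textit{Interacting particles.} By Theorem~\ref{th:CRN} and Example~\ref{ex:one}, interaction can produce induced gradient systems without detailed balance, and for mass-action networks this first happens at deficiency one. We do not know a description of all networks for which it happens.

\appendix
\section{Proof of the representation of the rate functional}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
For probability measures $\nu,\nu'$, define
\[
\hat I_\tau(\nu'|\nu):=\sup_\xi\,\langle\xi,\nu'\rangle-\langle\log P_\tau e^\xi,\nu\rangle\ \ge0,
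\]
where the supremum is over bounded Borel functions. Put $\ell:=\int_0^T\cL(\rho_t,\dot\rho_t)\,dt$.

\emph{Lower bound.} Let $0\le t_0<\dots<t_K\le T$ and $\tau_k=t_k-t_{k-1}$. By the Markov property, the variable
\[
\exp\sum_{k=1}^K\big[\xi_k(X_{t_k})-(\log P_{\tau_k}e^{\xi_k})(X_{t_{k-1}})\big]
\]
has mean one under $\bP_{\rho_0}$. The entropy inequality gives $\sum_k\hat I_{\tau_k}(\rho_{t_k}|\rho_{t_{k-1}})\le I_T(\rho)$. Taking $t_k=r+k\tau$ and averaging over $r\in[0,\tau)$, we obtain
\[
\int_0^{T-\tau}\tau^{-1}\hat I_\tau(\rho_{t+\tau}|\rho_t)\,dt\le I_T(\rho).
\]
Testing with $\xi=\log u$, $u\in\sU$, shows that the lower limit of the integrand as $\tau\to0$ is at least $\cL(\rho_t,\dot\rho_t)$. By Fatou's lemma, $\ell\le I_T(\rho)$.

\emph{Upper bound.} Assume that $\ell<\infty$. For $u\in\sU$ and $u_r=P_{t'-r}u$ we have
\[
\frac d{dr}\langle\log u_r,\rho_r\rangle=\langle\log u_r,\dot\rho_r\rangle-\cH(\rho_r,\log u_r)\le\cL(\rho_r,\dot\rho_r).
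\]
With Remark~\ref{rem:approx}, this gives $\hat I_{t'-t}(\rho_{t'}|\rho_t)\le\int_t^{t'}\cL(\rho_r,\dot\rho_r)\,dr$.

Fix $0=t_0<\dots<t_K=T$ and bounded Borel functions $f_0,\dots,f_K$. Define $\xi_K=f_K$ and $\xi_{k-1}=f_{k-1}+\log P_{\tau_k}e^{\xi_k}$. Then
\begin{align*}
\sum_{k=0}^K\langle f_k,\rho_{t_k}\rangle&=\langle\xi_0,\rho_0\rangle+\sum_{k=1}^K\Big[\langle\xi_k,\rho_{t_k}\rangle-\langle\log P_{\tau_k}e^{\xi_k},\rho_{t_{k-1}}\rangle\Big]\\
&\le\log\langle e^{\xi_0},\rho_0\rangle+\ell=\log\bE_{\rho_0}e^{\sum_kf_k(X_{t_k})}+\ell .
\end{align*}
By the Dunford--Pettis theorem, the sublevel sets of $\Ent(\cdot\,|\bP_{\rho_0})$ are compact in the topology generated by bounded measurable functions. Hence the function
\[
(\nu_0,\dots,\nu_K)\mapsto\min\big\{\Ent(\bW|\bP_{\rho_0}):X_{t_k}\text{ has law }\nu_k\text{ under }\bW\text{ for all }k\big\}
\]
is convex and lower semicontinuous in that topology. Its Legendre transform is $\log\bE_{\rho_0}e^{\sum_kf_k(X_{t_k})}$. By the Fenchel--Moreau theorem, its value at $(\rho_{t_0},\dots,\rho_{t_K})$ is at most $\ell$.

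For each finite set of times, the measures $\bW$ with entropy at most $\ell$ and the prescribed marginals at those times therefore form a non-empty compact set. These sets have the finite intersection property. A measure in their intersection shows that $I_T(\rho)\le\ell$.
\end{proof}

\begin{thebibliography}{BDGJL15}

\bibitem[ADE18]{ADE} A.~Agazzi, A.~Dembo and J.-P.~Eckmann. Large deviations theory for Markov jump models of chemical reaction networks. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem[ADPZ11]{ADPZ} S.~Adams, N.~Dirr, M.~A.~Peletier and J.~Zimmer. From a large-deviations principle to the Wasserstein gradient flow: a new micro-macro passage. \emph{Comm. Math. Phys.} 307, 2011.

\bibitem[BDGJL15]{BDGJL} L.~Bertini, A.~De~Sole, D.~Gabrielli, G.~Jona-Lasinio and C.~Landim. Macroscopic fluctuation theory. \emph{Rev. Mod. Phys.} 87, 2015.

\bibitem[BM22]{BM} M.~Brooks and J.~Maas. Characterisation of gradient flows for a given functional. arXiv:2209.11149.

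\bibitem[DG87]{DG} D.~A.~Dawson and J.~G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20, 1987.

\bibitem[Die15]{Die} H.~Dietert. Characterisation of gradient flows on finite state Markov chains. \emph{Electron. Commun. Probab.} 20(29), 2015.

\bibitem[DV75]{DV} M.~D.~Donsker and S.~R.~S.~Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28, 1975.

\bibitem[Fei19]{Fei} M.~Feinberg. \emph{Foundations of Chemical Reaction Network Theory}. Springer, 2019.

\bibitem[FK06]{FK} J.~Feng and T.~G.~Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem[KLMP20]{KLMP} R.~C.~Kraaij, A.~Lazarescu, C.~Maes and M.~A.~Peletier. Fluctuation symmetry leads to GENERIC equations with non-quadratic dissipation. \emph{Stochastic Process. Appl.} 130, 2020.

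\bibitem[Kra18]{Kra} R.~C.~Kraaij. Large deviations of the trajectory of empirical distributions of Feller processes on locally compact spaces. \emph{Ann. Probab.} 46, 2018. arXiv:1401.2802.

\bibitem[LMPR17]{LMPR} M.~Liero, A.~Mielke, M.~A.~Peletier and D.~R.~M.~Renger. On microscopic origins of generalized gradient structures. \emph{Discrete Contin. Dyn. Syst. Ser. S} 10, 2017. arXiv:1507.06322.

\bibitem[MP\"O18]{MPO} A.~Montefusco, M.~A.~Peletier and H.~C.~\"Ottinger. Coarse-graining via the fluctuation-dissipation theorem and large-deviation theory. arXiv:1809.07253v1.

\bibitem[MPPR17]{MPPR} A.~Mielke, R.~I.~A.~Patterson, M.~A.~Peletier and D.~R.~M.~Renger. Non-equilibrium thermodynamical principles for chemical reactions with mass-action kinetics. \emph{SIAM J. Appl. Math.} 77, 2017.

\bibitem[MPR14]{MPR} A.~Mielke, M.~A.~Peletier and D.~R.~M.~Renger. On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion. \emph{Potential Anal.} 41:1293--1327, 2014. Numbering refers to arXiv:1312.7591.

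\bibitem[MT09]{MT} S.~Meyn and R.~L.~Tweedie. \emph{Markov Chains and Stochastic Stability}. Second edition, Cambridge University Press, 2009.

\bibitem[PRS21]{PRS} R.~I.~A.~Patterson, D.~R.~M.~Renger and U.~Sharma. Variational structures beyond gradient flows: a macroscopic fluctuation-theory perspective. arXiv:2103.14384.

\end{thebibliography}
\end{document}
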